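\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\al{\alpha}
\def\be{\beta}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\d{\partial}
\def\sm{\setminus}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Stability and periodicity of polygonal outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Far from a convex polygonal table, outer billiard orbits follow homothetic copies of a fixed polygon.
We prove that they stay within a uniformly bounded distance of these copies only if the table is quasi-rational.
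This is the converse of the stability theorem of Vivaldi--Shaidenko, Ko\l odziej and Gutkin--Sim\'anyi.
We also prove that a quasi-rational non-lattice table has nonperiodic orbits, as Gutkin and Sim\'anyi expected,
 provided that one-sided limits of orbits are admitted and that a special class of tables
 with at least three pairs of parallel sides is excluded.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Pi\subset\R^2$ be a convex polygon, called the \emph{table}.
Given a point $z$ outside of $\Pi$, choose the vertex $a$ for which all other vertices
 lie on the left of the line directed from $z$ to $a$.
The \emph{outer billiard map} is $f(z)=2a-z$.
It is undefined on the \emph{singular rays}, each of which continues a side of $\Pi$.
A point is \emph{regular} if all its positive and negative iterates are defined,
 and \emph{aperiodic} if it is regular and not periodic.
Almost every point outside of $\Pi$ is regular.

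Suppose that the sides of $\Pi$ have $n$ different directions.
Then $2(\Pi-\Pi)$ is a centrally symmetric $2n$-gon.
Denote its vertices, in clockwise order, by $v_j$, where $j\in\Z/2n\Z$, and define the \emph{necklace norm}
$$
\|z\|=\max_j\det(v_j,z).
$$
Its unit circle is known as the \emph{necklace polygon}.
The vertices $N_j$ of this polygon are determined by $\det(v_j,N_j)=\det(v_{j+1},N_j)=1$, and
\begin{equation}\label{e:r}
N_j-N_{j-1}=r_jv_j,\qquad r_j=r_{j+n}>0 .
\end{equation}
The table is \emph{quasi-rational} if all ratios $r_j/r_k$ are rational.
Examples are the regular polygons and the \emph{lattice polygons}, that is,
 the affine images of polygons with vertices in $\Z^2$.

During one revolution about the table, the necklace norm of a point changes by a bounded amount.
The stability problem asks whether these changes can accumulate.
Define the \emph{drift} of a regular point $z$ as
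$$
\sup_{k\in\Z}\|f^k(z)\|-\inf_{k\in\Z}\|f^k(z)\|.
$$
We call the outer billiard \emph{stable} if the drift is bounded by a constant independent of $z$.
We call it \emph{locally periodic} if, in every bounded set, all regular points are periodic and their periods are bounded.

One class of tables has to be singled out.
Let $\Gamma$ be the group generated by the vectors $2(a-b)$, where $a$ and $b$ are vertices of $\Pi$.
Say that $\Pi$ is \emph{exceptional} if $\Pi-\Pi$ is a lattice polygon, $\Pi$ is not,
 and any two parallel sides of incommensurable lengths lie on lines that differ by a translation from $\Gamma$.
An exceptional table has at least seven sides,
 among them three pairs of parallel sides of incommensurable lengths (Lemma \ref{l:exc}).
Thus tables without parallel sides and centrally symmetric tables are never exceptional.

\begin{mainthm}
Let $\Pi$ be a convex polygon.
\begin{enumerate}
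\item The outer billiard on $\Pi$ is stable if and only if $\Pi$ is quasi-rational.
\item If $\Pi$ is quasi-rational and not exceptional, then the outer billiard on $\Pi$
 is locally periodic if and only if $\Pi$ is a lattice polygon.
\end{enumerate}
\end{mainthm}

The two ``if'' statements are classical \cite{VSh87,Kol89,GS92}.
We prove the converses in the following stronger forms.

\begin{thm}\label{t:drift}
Suppose that $\Pi$ is not quasi-rational, and let $M>0$.
For all $R>0$ outside of a set of density zero, some regular orbit visits both
 $\{\|z\|<R-M\}$ and $\{\|z\|>R+M\}$.
\end{thm}

Let $w$ be a vector not parallel to any side of $\Pi$.
The sequence $z_k=\lim_{\eps\to0+}f^k(z+\eps w)$, $k\in\Z$, is a \emph{one-sided orbit} of $z$.
If $z$ is regular, then this is the usual orbit.

\begin{thm}\label{t:nonper}
Suppose that $\Pi$ is quasi-rational, and is neither a lattice polygon nor exceptional.
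There is $C>0$ such that, for every large $R$, the ring $\{R\le\|z\|\le R+C\}$ contains
 at least one of the following:
\begin{itemize}
\item[(i)] uncountably many aperiodic points;
\item[(ii)] a segment of a singular ray, all but countably many points of which have a nonperiodic one-sided orbit.
\end{itemize}
In either case, the ring contains aperiodic points or periodic points of arbitrarily large period.
\end{thm}

The two arguments also distinguish lattice polygons by the growth of periods,
 with no assumption of quasi-rationality.

\begin{thm}\label{t:gap}
If $\Pi$ is a lattice polygon, then every regular point $z$ is periodic of period $O(1+\|z\|)$.
If $\Pi$ is neither a lattice polygon nor exceptional, then there are $c,C>0$ such that,
 for every large $R$, the ring $\{R-C\le\|z\|\le R+C\}$ contains an aperiodic point
 or a periodic point of period at least $cR^2$.
\end{thm}

\subsection{Overview and related works}
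Moser \cite{Mos78} proposed outer billiards as a model problem for the stability of planetary motion.
For polygons, the principal positive result is the theorem on quasi-rational tables quoted above.
Bedaride \cite{Bed12} compares several definitions of this class; we use that of \cite{GS92}.
Outside of it, the literature deals mostly with special families.
Schwartz \cite{Sch07,Sch09} found unbounded orbits for all irrational kites,
 whereas Genin \cite{Gen08} and Li \cite{Li09} showed that all orbits about a trapezoid are bounded.
For general polygons, Schwartz developed the pinwheel map \cite{Sch11} and its compactification \cite{SchQ}.

We are not aware of an earlier instability result that applies to all tables that are not quasi-rational.
Theorem \ref{t:drift} does not produce an unbounded orbit.
No statement of this generality can, because of irrational trapezoids.

Gutkin and Sim\'anyi \cite{GS92} expected every quasi-rational non-lattice table to have nonperiodic orbits.
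Renormalization has been used to analyze the regular pentagon \cite{Tab95}, several other regular polygons \cite{BC11,Ruk22},
 and a family of octagons \cite{Sch14}.
Belyi, Kanel-Belov, Rukhovich and Timorin \cite{BKRT} introduced dynamic Hadwiger invariants
 in order to treat all regular polygons.
They left the general case open and pointed out that it calls for a way of proving
 that these invariants do not vanish. Section \ref{s:qr} gives one.

Theorem \ref{t:nonper} falls short of the full conjecture in two respects.
Firstly, it omits the exceptional tables.
Secondly, in case (ii) the nonperiodic orbits that we exhibit are only one-sided.
Theorem 4.1 of \cite{BKRT} is designed to handle such a case by thickening an invariant union of segments
 to an invariant polygon.
We could not justify this thickening when an endpoint of the union is created on one discontinuity line
 and absorbed by a line of another direction, so we do not use that theorem.
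In particular, we do not reprove the main result of \cite{BKRT}.

\subsection{Methods}
Far from the table, the map $f^2$ reduces to a cycle of $2n$ maps between flat cylinders.
Each of them cuts a cylinder along one or two parallel lines, the \emph{faults},
 and slides the two banks of each fault along each other.
Every side direction occurs twice in the cycle, half a revolution apart.

Suppose that an invariant set contains the lower ends of the cylinders and misses the upper ends.
Sliding along a fault adds to its boundary a definite signed length parallel to the fault.
This length has to be removed again, and only the opposite faults can remove it.
Hence some orbit connects two opposite faults.
Such a connection imposes an arithmetic condition on the distance from the table,
 and this condition can persist only for quasi-rational tables.

The difficulty is that the invariant set need not be a polygon and may have infinite perimeter,
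 so the new boundary might wander forever without being removed.
We exclude this by a recurrence lemma that holds for almost every point of a \emph{prescribed line}.
It is a measurable version of the familiar proof that an induced interval exchange has finitely many intervals.

For a quasi-rational table, the cylinders close up to tori.
We evaluate the dynamic Hadwiger invariants of \cite{BKRT} on these tori rather than on a region of the plane.
The computation then localizes on the faults, and the answer vanishes only if
 the total slip is commensurable with the length of a fault.
Separate invariants are kept for different cosets of lines, as in the work of Grepstad and Lev \cite{GL15}
 on bounded remainder sets.
Theorem \ref{t:drift} is itself close in spirit to Kesten's theorem \cite{Kes66} on bounded remainder intervals.

\subsection{Organization of the paper}
Section \ref{s:far} describes the cycle of cylinders.
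Section \ref{s:inst} deduces Theorem \ref{t:drift} from Theorem \ref{t:conn} on connections,
 which is proved in Section \ref{s:trans}.
Theorem \ref{t:nonper} is proved in Section \ref{s:qr}, and Theorem \ref{t:gap} in Section \ref{s:gap}.
Section \ref{s:sum} lists open problems.

\section{Dynamics far from the table}\label{s:far}
The material of this section is essentially known \cite{VSh87,Kol89,GS92,Sch11,SchQ}.
We include proofs because we need exact formulas and allow parallel sides.
Constants implied by $O(\cdot)$ depend only on $\Pi$.

\subsection{Cylinders and faults}
Set
$$
e_j=v_{j+1}-v_j,\qquad \delta_j=\det(v_{j+1},v_j)>0,\qquad x_j(z)=\det(z,N_j).
$$
Then $N_j=-e_j/\delta_j$ and $x_j(v_j)=x_j(v_{j+1})=1$.
Write $v_j=2(b_j-a_j)$, where $a_j$ and $b_j=a_{j+n}$ are vertices of $\Pi$.
For $z$ inside the sector spanned by $N_{j-1}$ and $N_j$, these are the vertices at which $\det(\cdot,z)$ is,
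 respectively, minimal and maximal.
The function $x_j$ attains its minimum over $\Pi$ on $[a_j,a_{j+1}]$ and its maximum on $[b_j,b_{j+1}]$.
One of these segments may be a point. We have
$$
2(a_j-a_{j+1})=\al_je_j,\qquad 2(b_{j+1}-b_j)=\be_je_j,
$$
where $\al_j,\be_j\ge0$, $\al_j+\be_j=1$ and $\al_{j+n}=\be_j$.
Put $\xi_j(z)=x_j(z-a_j)$, so that $\xi_j(\Pi)=[0,1/2]$.

Consider the map
\begin{equation}\label{e:E}
E_j(z)=z+\bigl(\al_j\lfloor\xi_j(z)\rfloor+\be_j\lfloor\xi_j(z)+\tfrac12\rfloor\bigr)e_j .
\end{equation}
It satisfies $E_j(z+v_j)=E_j(z)+v_{j+1}$.
Hence it takes the cylinder $C_j=\R^2/\Z v_j$ to the cylinder $C_{j+1}$.

\begin{dfn}[Faults and height]
The \emph{faults} of $C_j$ are the line $\{\xi_j\in\Z\}$, if $\al_j>0$, and the line $\{\xi_j\in\Z+\frac12\}$, if $\be_j>0$.
Their \emph{slips} are the vectors $\al_je_j$ and $\be_je_j$, respectively.
Let $X$ be the disjoint union of the $2n$ cylinders.
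Let $E$ be the map that acts as $E_j$ on $C_j$ and is undefined on the faults.
The \emph{height} $H:X\to\R$ is given on $C_j$ by $H(z)=\det(v_j,z)$.
\end{dfn}

Locally, $E$ is a translation by an element of $\Gamma$.
Since $\xi_{j+n}=\frac12-\xi_j$, the maps $E_{j+n}$ and $E_j$ agree off the faults.
Thus $C_j$ and $C_{j+n}$ are two copies of one cylinder, with the same faults and opposite heights.
The identity $\det(v_{j+1},z)-\det(v_j,z)=\delta_jx_j(z)$, applied to a lift with $0\le\xi_j<1$, gives a constant $K$ such that
\begin{equation}\label{e:K}
|H\circ E-H|\le K .
\end{equation}

The set $Q_j=\{\xi_{j-1}\ge0>\xi_j\}\subset\R^2$ is a translate of the sector spanned by $N_{j-1}$ and $N_j$.
Outside of a bounded set, the sets $Q_j$ partition the plane.
For $y\in C_j$, define the \emph{run} of $y$ as the set of lifts of $y$ lying in $Q_j$.
It is an arithmetic progression with difference $v_j$.
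If $H(y)$ is large, then, by \eqref{e:r}, the run has $r_jH(y)+O(1)$ points, and all of them have norm $H(y)+O(1)$.

\begin{lem}\label{l:runs}
Outside of a bounded set, an orbit of $f^2$ passes through the runs of $y$, $E(y)$, $E^2(y)$, $\dots$ in this order.
It meets a singularity exactly when the orbit of $y$ meets a fault.
\end{lem}

\begin{proof}
Let $z$ be a distant point whose direction is close to that of $N_j$.
Then $f$ reflects $z$ in $a_j$ if $\xi_j(z)<0$, and in $a_{j+1}$ if $\xi_j(z)>0$.
Since $\xi_j(f(z))=-\xi_j(z)$, the next reflection is in $b_j$ if $\xi_j(z)<-\frac12$,
 and in $b_{j+1}$ if $\xi_j(z)>-\frac12$. Therefore,
$$
f^2(z)-z=\begin{cases}
v_j,& \xi_j(z)<-\frac12,\\
v_j+\be_je_j,& -\frac12<\xi_j(z)<0,\\
v_{j+1},& \xi_j(z)>0 .
\end{cases}
$$
In the directions between $N_{j-1}$ and $N_j$, we have $f^2(z)=z+v_j$.
So $f^2$ takes each point of a run, except the last one, to the next point.
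The last point $z$ has $-1\le\xi_j(z)<0$.
Comparison with \eqref{e:E} shows that $f^2(z)=E_j(z)+v_{j+1}$, which is the first point of the next run.
The line $\xi_j=0$ is singular exactly when $a_j\ne a_{j+1}$, and the line $\xi_j=-\frac12$ exactly when $b_j\ne b_{j+1}$.
\end{proof}

Note also that $\|f(z)\|=\|z\|+O(1)$, so the drift can be measured along $f^2$.

\subsection{Phases}
Let $S_R:X\to X$ act on $C_j$ as the translation by $RN_j$. It increases the height by $R$.
For $\om\in\R^n$, with the convention $\om_{j+n}=\om_j$, define
$$
E^\om(z)=E_j(z)-\om_{j+1}v_{j+1},\qquad z\in C_j .
$$
This map depends only on the class of $\om$ in $\R^n/\Z^n$.
It has the same faults as $E$ and satisfies \eqref{e:K}.
The map $E_j$ commutes with translations along $N_j$.
Writing $r=(r_1,\dots,r_n)$, we obtain from \eqref{e:r} that
\begin{equation}\label{e:conj}
S_R^{-1}\circ E\circ S_R=E^{Rr}.
\end{equation}
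In other words, the dynamics of $E$ near height $R$ is that of $E^{Rr}$ near height $0$.

\subsection{Necklaces}
An \emph{orbit segment} of $E^\om$ is a finite piece of an orbit along which the map is defined.
Say that $\om$ is \emph{$M$-blocked} if no orbit segment of $E^\om$ meets both $\{H<-M\}$ and $\{H>M\}$.

\begin{lem}\label{l:neck}
The phase $\om=0$ is $M_0$-blocked for some $M_0$.
\end{lem}

\begin{proof}
Let $B_j$ be the image of $\Pi\cup(2b_j-\Pi)$ in $C_j$.
It contains the circle $\{H=H(a_j)\}$. Set $U_j=B_j\cup\{H<H(a_j)\}$.
The two polygons forming $B_j$ are convex, and they span the bands $0\le\xi_j\le\frac12$ and $\frac12\le\xi_j\le1$.
The same holds with $\xi_{j-1}$ in place of $\xi_j$. Hence, up to sets of zero area,
$$
U_j=B_j-\R_{\ge0}N_j=B_j-\R_{\ge0}N_{j-1}.
$$
The map $E_j$ is the identity on the first band.
On the second band it is the translation by $\be_je_j$, which takes $2b_j-\Pi$ to $2b_{j+1}-\Pi$.
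Thus $E_j(U_j)=U_{j+1}$ up to zero area.
An orbit segment joining a very low point with a very high one would persist under small translations,
 contradicting this invariance.
\end{proof}

If $\Pi$ is quasi-rational, fix $h>0$ such that all $hr_j$ are even integers.
Then $S_h$ commutes with $E$. The quotient $\bar X=X/S_h$ is the union of the tori
$$
T_j=\R^2/\Lambda_j,\qquad \Lambda_j=\Z v_j+\Z hN_j=\Z v_j+\Z hN_{j-1}.
$$
Write $\bar E$ for the induced map.
Summing \eqref{e:r} over $n$ consecutive indices shows that $hN_j\in\Gamma$, so $\Lambda_j\subset\Gamma$.

\begin{cor}[\cite{VSh87,Kol89,GS92}]\label{c:known}
If $\Pi$ is quasi-rational, then $f$ is stable.
If $\Pi$ is a lattice polygon, then every regular point $z$ has period $O(1+\|z\|)$.
\end{cor}

\begin{proof}
By Lemma \ref{l:neck} and the symmetry $S_h$, the height varies by at most $h+2M_0$ along any orbit of $E$.
Lemma \ref{l:runs} now gives stability.
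For a lattice polygon, $\Gamma$ is discrete.
Hence an orbit of $E$ has a bounded number of points, which gives the estimate for distant $z$.
The remaining orbits of $f^2$ lie in a fixed bounded set, each in a single coset of $\Gamma$.
\end{proof}

\section{Instability}\label{s:inst}

\subsection{Connections}
Fix a vector $w$ that is not parallel to any $e_j$ or $v_j$. For a given $\om$, set
$$
E_\pm(z)=\lim_{\eps\to0+}E^\om(z\pm\eps w).
$$
The maps $E_+$ and $E_-$ are area preserving bijections of $X$ that translate half-open bands.
They agree with $E^\om$ off the faults.
Their two-sided infinite orbits are called the \emph{one-sided orbits} of $E^\om$.
Any finite piece of an $E_\pm$-orbit becomes an orbit segment of $E^\om$ after the translation by $\pm\eps w$, for small $\eps>0$.

\begin{dfn}[Connections]
An \emph{$i$-connection} is a finite piece of a one-sided orbit that starts on a fault
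 of one of the cylinders $C_i$, $C_{i+n}$ and ends on a fault of the other.
A one-sided orbit \emph{crosses level $c$} if it meets both $\{H<c\}$ and $\{H\ge c\}$.
\end{dfn}

\begin{thm}\label{t:conn}
Let $\om\in\R^n$ and $c\in\R$.
Suppose that $H$ is bounded above on the union of all one-sided orbits of $E^\om$ that cross level $c$.
Then, for every $i$, one of these orbits contains an $i$-connection.
\end{thm}

Theorem \ref{t:conn} is proved in Section \ref{s:trans}.

\subsection{An arithmetic obstruction}
Define a linear function on $\R^n$ and a countable subgroup of $\R$ by
$$
\psi_i(\om)=\sum_{j=i+1}^{i+n}\om_j\,x_i(v_j),\qquad G_i=x_i(\Gamma)+\tfrac12\Z .
$$

\begin{lem}\label{l:psi}
If $E^\om$ has an $i$-connection, then $\psi_i(\om)\in G_i$.
\end{lem}

\begin{proof}
On every cylinder, $x_i$ is well defined modulo $G_i$.
It equals $x_i(a_i)$ on all faults of $C_i$ and of $C_{i+n}$.
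A step from $C_{j-1}$ to $C_j$ changes it by $-\om_jx_i(v_j)$.
These changes cancel over $2n$ steps, because $v_{j+n}=-v_j$.
So the total change along an $i$-connection is $\pm\psi_i(\om)$.
\end{proof}

\begin{lem}\label{l:ker}
If $\psi_i(\rho)=0$ for all $i$, then $\rho$ is a multiple of $r$.
\end{lem}

\begin{proof}
Set $P_i=-\frac12\sum_{j=i+1}^{i+n}\rho_jv_j$, so that $P_i-P_{i-1}=\rho_iv_i$.
The assumption means that $x_i(P_i)=0$, that is, $P_i=t_iN_i$ with $t_i\in\R$.
Applying $\det(v_i,\cdot)$ to $P_i-P_{i-1}$ gives $t_i=t_{i-1}$.
Hence all $t_i$ are equal to one number $t$, and $\rho=tr$ by \eqref{e:r}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:drift} assuming Theorem \ref{t:conn}]
Let $\Omega$ be the closure of the line $\R r$ in $\R^n/\Z^n$.
It is a subtorus, of dimension at least two because $\Pi$ is not quasi-rational.
By Lemma \ref{l:ker}, some $\psi_i$ is nonzero on the tangent space of $\Omega$.
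The condition $\psi_i(\om)\in G_i$ therefore defines a subset of $\Omega$ of zero Haar measure.

Suppose that $\om$ is $M$-blocked. Then every one-sided orbit crossing level $-M$ lies in $\{H\le M\}$.
Theorem \ref{t:conn} and Lemma \ref{l:psi} imply that $\psi_i(\om)\in G_i$.
Thus the $M$-blocked phases form a null subset of $\Omega$.
This subset is closed, since orbit segments persist under small changes of $\om$.
The line $\R r$ is equidistributed in $\Omega$, so the set of $R>0$ for which $Rr$ is $M$-blocked has density zero.

For any other $R$, formula \eqref{e:conj} yields an orbit segment of $E$ that meets $\{H<R-M\}$ and $\{H>R+M\}$.
After shortening, it lies in $\{|H-R|\le M+K\}$.
If $R$ is large, then Lemma \ref{l:runs} turns it into a piece of an orbit of $f^2$.
A small perturbation makes the initial point regular.
Norms differ from heights by $O(1)$, and $M$ is arbitrary, so the theorem follows.
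\end{proof}

Theorem \ref{t:drift} and Corollary \ref{c:known} give part (1) of the Main Theorem.

\section{Transport along faults}\label{s:trans}
In this section, $\om$ is fixed. A \emph{slab} is a subset $\{p\le H\le q\}$ of $X$.
Every slab has finite area and meets the faults in a set of finite length.

\subsection{Recurrence on a prescribed line}
Poincar\'e's recurrence theorem says nothing about the faults, which have zero area.
The next lemma takes its place.

\begin{lem}\label{l:rec}
Let $\ell\subset X$ be a line not parallel to $w$, and let $S_0$ be a slab.
The points of $\ell$ whose forward $E_+$-orbit lies in $S_0$, while the backward one does not,
 form a set of zero length.
The same holds for $E_-$, for $E_+^{-1}$, and for $E_-^{-1}$.
\end{lem}

\begin{proof}
We treat $E_+$. The other cases are obtained by replacing $w$ with $-w$, or the faults with their images.
For a slab $S=\{p\le H\le q\}$, set
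$$
Z_S=\{y\notin S\mid E_+^k(y)\in\operatorname{int}S\text{ for all }k\ge1\}.
$$
Take a point as in the statement, and let $y$ be the last point of its orbit outside of $S_0$.
Then $y\in Z_S$ for a slightly larger slab $S$ with rational $p$ and $q$.
Each set $E_+^{-k}(\ell)$ is a countable union of segments parallel to $\ell$.
It is therefore enough to fix $S$ and to prove that \emph{almost every line parallel to $w$ misses $Z_S$}.
In each cylinder, such lines are parameterized by a circle.

The sets $E_+^k(Z_S)$ with $k\ge1$ are pairwise disjoint, lie in $S$, and have equal areas.
Hence $Z_S$ has zero area. By Fubini's theorem, almost every line parallel to $w$ meets $Z_S$ in a set of zero length.

Let $\Sigma$ be the union of $\d S$ with the part of the faults lying in the slab $\{p-K\le H\le q+K\}$.
For $s\in\Sigma$, take the least $k\ge0$ with $E_+^{-k}(s)\notin S$, if there is one.
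Let $Y$ be the set of all points $E_+^{-k}(s)$ obtained in this way.
To get $Y$, we have translated countably many disjoint Borel pieces of $\Sigma$.
So $Y$ lies in countably many segments, and its length is at most that of $\Sigma$, which is finite.
The number of points of $Y$ on a line parallel to $w$ is thus an integrable function of the line.
In particular, it is finite for almost every line.

Suppose that a line with both properties contains a point $y\in Z_S$.
Choose $\eps_0>0$ so that the interval $I=\{y+\eps w\mid 0<\eps<\eps_0\}$ misses $Y\cup S$
 and lies in $\{p-K\le H\le q+K\}$.
Then $I$ misses the faults, because $\Sigma\sm S\subset Y$.
We claim that, for every $k\ge1$,
$$
E_+^k(y+\eps w)=E_+^k(y)+\eps w\in S\sm\Sigma\qquad(0<\eps<\eps_0).
$$
Assume this for all smaller $k$.
The interval $E_+^{k-1}(I)$ misses the faults, so $E_+$ acts on it and on its initial point as a single translation.
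This proves the equality.
The interval $E_+^k(I)$ starts in the interior of $S$.
If it were not contained in $S\sm\Sigma$, then it would contain a point $s\in S\cap\Sigma$.
The point $E_+^{-k}(s)\in I$ would then belong to $Y$, which is impossible.

The claim shows that $I\subset Z_S$. This contradicts the choice of the line.
\end{proof}

\subsection{Balance of boundary lengths}

\begin{proof}[Proof of Theorem \ref{t:conn}]
Fix $i$. Replacing $w$ with $-w$ if necessary, assume that $x_i(w)>0$.
Let $W_\pm$ be the union of all $E_\pm$-orbits that meet $\{H<c\}$.
This is an $E_\pm$-invariant Borel set. By assumption, there is $c'>c$ with
$$
\{H<c\}\subset W_\pm\subset\{H\le c'\}.
$$
The function $g=\1_{W_+}-\1_{W_-}$ vanishes outside of the slab $S_0=\{c\le H\le c'\}$.
Moreover, $g(E^\om(z))=g(z)$ whenever $z$ is not on a fault.

Let $F$ be the union of the faults of $C_i$, and set $F'=E_+(F)=E_-(F)$.
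We measure length on these lines in units of $|e_i|$. Let us first show that
\begin{equation}\label{e:slip}
\int_{F'}g-\int_Fg=-1 .
\end{equation}
Parameterize a fault with slip $se_i$ by $t\mapsto z_0+te_i$.
Its image can be parameterized so that $E_-$ acts as $t\mapsto t$ and $E_+$ acts as $t\mapsto t+s$.
Put $u_\pm(t)=\1_{W_\pm}(z_0+te_i)$.
The height decreases in the direction of $e_i$, so $u_\pm$ equals $0$ near $-\infty$ and $1$ near $+\infty$.
By invariance of $W_\pm$, the function $g$ equals $u_+(t-s)-u_-(t)$ on the image of the fault.
Hence this fault contributes
$$
\int_\R\bigl(u_+(t-s)-u_+(t)\bigr)\,dt=-s
$$
to the left-hand side of \eqref{e:slip}. The values of $s$ add up to $\al_i+\be_i=1$.

Now assume, by way of contradiction, that no one-sided orbit crossing level $c$ contains an $i$-connection.
Take $z\in F'$ with $g(z)\ne0$, say $z\in W_+\sm W_-$; the other case is symmetric.
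The $E_+$-orbit of $z$ crosses level $c$.
Follow $z$ forward until it first lies on a fault.
Up to that moment, $g$ is constant along the orbit. There are four possibilities.
\begin{enumerate}
\item No fault is ever met.
Then the forward orbit stays in $S_0$, whereas the backward $E_+$-orbit visits $\{H<c\}$.
By Lemma \ref{l:rec}, such points $z$ form a set of zero length.
\item The first fault is not parallel to $e_i$.
There are only countably many such $z$, since the iterates of $F'$ consist of countably many segments parallel to $e_i$.
\item The first fault lies in $C_{i+n}$.
Then an $i$-connection starts at $E_+^{-1}(z)\in F$, contrary to our assumption.
\item The first fault lies in $C_i$. Denote the point of arrival by $\phi(z)\in F$.
\end{enumerate}
Thus $\phi$ is defined almost everywhere on $F'\cap\{g\ne0\}$.
Next, follow a point of $F\cap\{g\ne0\}$ backward until it first lies on the image of a fault.
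The same four cases show that almost every such point has the form $\phi(z)$.
The map $\phi$ is injective, preserves $g$, and is a translation on each of countably many Borel pieces.
Therefore $\int_{F'}g=\int_Fg$, which contradicts \eqref{e:slip}.
\end{proof}

\section{Quasi-rational tables}\label{s:qr}
Throughout this section, $\Pi$ is quasi-rational, and $\bar E$ is the map of the union $\bar X$ of tori
 defined in Section \ref{s:far}.
It has \emph{finite order} if some positive iterate is the identity wherever it is defined.

\begin{thm}\label{t:order}
If $\bar E$ has finite order, then $\Pi$ is a lattice polygon or is exceptional.
\end{thm}

\subsection{Dynamic invariants}
Fix $i$. Let $\Lc\subset\bar X$ be the union of the images, in all the tori, of the lines
 $\{\xi_i=0\}+\gamma$ with $\gamma\in\Gamma$.
Put
$$
u=-hN_i=(h/\delta_i)\,e_i,
$$
and measure length on $\Lc$ in units of $|u|$.
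A \emph{step function} on $\bar X$ is a function that is constant on the pieces of a finite polygonal partition.
For a real step function $\varphi$, set
$$
J(\varphi)=\int_\Lc(\varphi_+-\varphi_-),
$$
where $\varphi_+$ and $\varphi_-$ are the limits from the side of larger and of smaller $x_i$, respectively.
Apart from countably many points, the integrand is supported on finitely many segments.

The functional $J$ is linear. On the indicator of a small convex polygon, it gives the signed length of the sides lying in $\Lc$.
This is the Hadwiger--Glur valuation \cite{HG51} restricted to one coset of lines.
It is invariant under translations from $\Gamma$, so
\begin{equation}\label{e:inv}
J(\varphi\circ\bar E)=J(\varphi).
\end{equation}

For every $\Lambda_j$, choose a fundamental parallelogram with no side parallel to $e_i$.
Let $\sigma:\bar X\to\R^2$ lift each torus to its parallelogram.
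Then $\tau=\sigma\circ\bar E-\sigma$ is a step function with values in $\Gamma$.
For a homomorphism $\chi:\Gamma\to\R$, the number $J(\chi\circ\tau)$ is a refined form of the dynamic Hadwiger invariant of \cite{BKRT}.

\begin{lem}\label{l:zero}
If $\bar E$ has finite order, then $J(\chi\circ\tau)=0$ for every $\chi$.
\end{lem}

\begin{proof}
If $\bar E^p$ is the identity, then $\sum_{k=0}^{p-1}\tau\circ\bar E^k=0$. Apply $\chi$ and use \eqref{e:inv}.
\end{proof}

\subsection{Computation of the invariants}
Set $s_i=1$ if $\frac12\in x_i(\Gamma)$, and $s_i=\al_i$ otherwise.
The first case occurs exactly when the two support lines of $\Pi$ parallel to $e_i$ differ by a translation from $\Gamma$.

\begin{thm}\label{t:comp}
We have
$$
J(\chi\circ\tau)=2\Bigl(\chi(s_ie_i)-\frac{s_i\delta_i}{h}\,\chi(u)\Bigr).
$$
This vanishes for all $\chi$ only if $s_i\delta_i/h$ is rational.
\end{thm}

\begin{proof}
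By the choice of $\sigma$, all discontinuity segments of $\tau$ parallel to $e_i$ lie on the faults of $T_i$ and $T_{i+n}$.
Each of these faults, as well as its image, is a circle of length $1$.
Consider a fault contained in $\Lc$.
Let $\theta u$ be the limit of $\bar E$ from the side of larger $x_i$ minus the limit from the other side;
 thus $\theta u$ is $\al_ie_i$ or $\be_ie_i$.
Parameterize the image circle by $y(t)=y_0+tu$, and write
$$
\sigma(y(t))=y_0+tu+\la(t).
$$
Here $\la:\R\to\Gamma$ is piecewise constant, and $\la(t+1)=\la(t)-u$.
The jump of $\tau$ across the fault is
$$
\sigma(y(t+\theta))-\sigma(y(t))=\theta u+\la(t+\theta)-\la(t).
$$
Apply $\chi$ and integrate over $0\le t\le1$. The result is
$$
\chi(\theta u)+\int_0^\theta\chi\bigl(\la(t+1)-\la(t)\bigr)\,dt=\chi(\theta u)-\theta\chi(u).
$$

The line $\{\xi_i\in\Z\}$ always lies in $\Lc$.
The line $\{\xi_i\in\Z+\frac12\}$ lies in $\Lc$ if and only if $\frac12\in x_i(\Gamma)$.
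Hence the vectors $\theta u$ add up to $s_ie_i$ in $T_i$.
They add up to the same vector in $T_{i+n}$, since $E_{i+n}=E_i$. This proves the formula.

If $s_i\delta_i/h$ is irrational, then $s_ie_i$ and $u$ are linearly independent over $\Q$.
We can then choose $\chi$ with $\chi(u)=0$ and $\chi(s_ie_i)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
By Lemma \ref{l:zero} and Theorem \ref{t:comp}, all numbers $s_i\delta_i/h$ are rational.
Since $s_i+s_{i+n}$ is $1$ or $2$, all $\delta_i/h$ are rational, and hence so are all $s_i$.
In particular, $e_i$ is a rational multiple of $hN_i$.
The lattices $\Lambda_i=\Z v_i+\Z hN_i$ and $\Lambda_{i+1}=\Z(v_i+e_i)+\Z hN_i$ therefore have the same rational span.
So all $v_j$ lie in one two-dimensional rational vector space, and $\Pi-\Pi$ is a lattice polygon.

Two sides parallel to $e_i$ have incommensurable lengths exactly when $\al_i$ is irrational.
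In that case $s_i\ne\al_i$, so the lines of these sides differ by a translation from $\Gamma$.
Thus $\Pi$ is exceptional unless it is a lattice polygon.
\end{proof}

\begin{lem}\label{l:exc}
An exceptional table has at least three pairs of parallel sides of incommensurable lengths, and it is not a hexagon.
\end{lem}

\begin{proof}
Choose coordinates in which all $e_j$ are rational.
The boundary of $\Pi$ closes up, so $\sum_{j=1}^n(2\al_j-1)e_j=0$.
The vectors $e_1$, $\dots$, $e_n$ are pairwise non-parallel.
Hence, if at most two of $\al_1$, $\dots$, $\al_n$ are irrational, then none is, and $\Pi$ is a lattice polygon.

After an affine map, an exceptional hexagon would be equiangular.
Let $l_1$, $\dots$, $l_6$ be its side lengths in cyclic order.
Up to a common factor, its widths across the three pairs of sides are
$$
d_1=l_2+l_3=l_5+l_6,\qquad d_2=l_3+l_4,\qquad d_3=l_4+l_5 .
$$
As $\Pi-\Pi$ is a lattice polygon, we may scale so that $d_1$, $d_2$, $d_3$ are integers with no common divisor.
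Then $l_2+l_5=d_1+d_3-d_2$ is an integer, and $l_2$ is irrational.
The components of the vectors of $\Gamma$ across the first side lie in $2(\Z l_2+\Z)$.
This group must contain $d_1$, so $d_1$ is even.
By symmetry, $d_2$ and $d_3$ are even too, a contradiction.
\end{proof}

\subsection{Minimal sets of flags}
A \emph{flag} consists of a base point, a germ of a ray at this point, and a side of this ray.
The flags of $\bar X$ form a compact Hausdorff space, in which the flags lying in a polygon make up a basic clopen set
 \cite[Section 4.1]{BKRT}.
It is the Stone space of the Boolean algebra of polygons modulo segments.
The map $\bar E$ acts on it as a homeomorphism, and preserves the direction and the side of each flag.

\begin{proof}[Proof of Theorem \ref{t:nonper}]
By Theorem \ref{t:order}, the map $\bar E$ has infinite order.
By Lemma \ref{l:runs} and stability, every orbit of $\bar E$ is represented by an orbit of $f^2$
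 in each distant ring of a fixed, sufficiently large width.
This gives the last claim of the theorem.
It remains to prove the analog of (i) or (ii) for $\bar E$, with a fault in place of a singular ray.

A periodic flag lies in a polygon on which some iterate of $\bar E$ is the identity.
By compactness, the nonperiodic flags form a nonempty compact invariant set.
Choose a minimal subset $\Mc$ of it, and let $A\subset\bar X$ be the compact set of base points of $\Mc$.
Every flag of $\Mc$ is an accumulation point of its own orbit, and the flags of this orbit have distinct base points.
In particular, $\Mc$ is uncountable.
All regular points of $A$ are aperiodic. If there are uncountably many of them, then (i) holds. Assume the contrary.

Then $A$ is covered by countably many closed segments parallel to sides of $\Pi$.
By Baire's theorem, some nonempty open subset of $\Mc$ has all its base points in one segment.
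By minimality, finitely many iterates of this subset cover $\Mc$.
Hence $A$ lies in finitely many parallel segments, which we call horizontal.

A non-horizontal flag of $\Mc$ would lie in a small triangle meeting $A$ only at the base point,
 so its orbit could not accumulate on it.
Thus all flags of $\Mc$ are horizontal.
Upper horizontal flags based in $A$ cannot accumulate on a lower one, or vice versa.
We may therefore assume that all flags of $\Mc$ look up, and that $w$ points up.
At a point outside of the non-horizontal faults, the one-sided map $\bar E_+$ moves
 the point in the same way as $\bar E$ moves its two upper horizontal flags.

Call an open horizontal arc a \emph{gap} if it misses $A$ and has both ends in $A$.
The gaps lie in finitely many compact arcs and circles, so their total length is finite.
Call a gap \emph{bad} if its closure meets a non-horizontal fault. There are finitely many bad gaps.
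The map $\bar E_+$ translates every other gap onto a gap, by invariance of $\Mc$.
Suppose that there are infinitely many gaps. Then one of them is shorter than all bad gaps.
Its iterates are gaps of the same length, so two of them coincide.
This yields a periodic flag in $\Mc$, a contradiction.
Hence there are finitely many gaps, and the uncountable set $A$ is a finite union of segments and points.

For all but countably many points of $A$, the $\bar E_+$-orbit avoids the non-horizontal faults.
Such an orbit consists of the base points of an orbit in $\Mc$, so it lies in $A$ and is not periodic.
Only countably many points of $A$ are regular; hence uncountably many of these orbits meet a horizontal fault.
It follows that $A$ contains a segment of a horizontal fault, which gives (ii).
\end{proof}

Theorem \ref{t:nonper} and Corollary \ref{c:known} give part (2) of the Main Theorem.

\section{Growth of periods}\label{s:gap}
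Corollary \ref{c:known} and Theorem \ref{t:nonper} prove Theorem \ref{t:gap} for quasi-rational tables.
Assume from now on that $\Pi$ is not quasi-rational.
Lemma \ref{l:psi} does not forbid connections for $\om=0$, but they have to be long.

\begin{lem}\label{l:long}
There are an index $i$ and a constant $c_1>0$ such that every $i$-connection of $E$ starting at a point $z_0$
 has at least $c_1|H(z_0)|$ steps.
\end{lem}

\begin{proof}
Write $r=\sum_s t_s\rho^s$, where the real numbers $t_s$ are linearly independent over $\Q$
 and the vectors $\rho^s\in\Q^n$ are nonzero.
The vector $\rho^1$ is not a multiple of $r$.
By Lemma \ref{l:ker}, we have $\psi_i(\rho^1)\ne0$ for some $i$.
Fix a $\Q$-linear function $\chi:\R\to\Q$ that does not vanish at this number. Then
$$
\kappa:=\sum_{j=i+1}^{i+n}r_j\,\chi(x_i(v_j))=\sum_s t_s\,\chi(\psi_i(\rho^s))\ne0 .
$$

Consider an $i$-connection $z_0$, $\dots$, $z_{mn}$; here $m$ is odd.
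Since $\psi_{i+n}=\psi_i$, we may assume that $z_0\in C_i$.
Put $j=i+k$, and lift $z_k\in C_j$ to the point $\tilde z_k\in\R^2$ with $0\le\xi_j(\tilde z_k)<1$.
Then $\tilde z_k=H(z_k)N_j+O(1)$. By \eqref{e:E}, \eqref{e:r} and \eqref{e:K},
$$
\tilde z_k-\tilde z_{k-1}=q_kv_j+\gamma_k,\qquad q_k\in\Z,\qquad q_k=r_jH(z_k)+O(1),
$$
where $\gamma_k$ belongs to a fixed finite set.
Apply $\chi\circ x_i$ and sum over $k$.
The block of $n$ steps following $z_{ln}$ contributes $(-1)^l\kappa H(z_{ln})+O(1)$.
Consecutive blocks cancel up to $O(1)$, and their number is odd. Hence
$$
\chi\bigl(x_i(\tilde z_{mn}-\tilde z_0)\bigr)=\kappa H(z_0)+O(m).
$$
Both ends of the connection lie on faults parallel to $e_i$, so the left-hand side takes finitely many values.
Thus $|H(z_0)|=O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Let $R$ be large. Suppose that all regular points of $E$ in $\{|H-R|<K+1\}$ have period at most $T$.
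Regular points are dense, so the same is true for all one-sided orbits meeting this set.
By \eqref{e:K}, these include all one-sided orbits crossing level $R$, which therefore lie in $\{|H-R|\le KT\}$.
By Theorem \ref{t:conn}, one of them contains an $i$-connection, with $i$ as in Lemma \ref{l:long}.
Discarding full periods, we may assume that the connection has at most $T$ steps.
Then $T\ge c_1(R-KT)$.

Consequently, there is $c_2>0$ such that some orbit segment of $E$ starting in $\{|H-R|<K+1\}$
 consists of $\lfloor c_2R\rfloor$ distinct points.
If $c_2$ is small enough, then they all have height at least $R/2$.
Their runs are disjoint, and each has at least $\frac13R\min_jr_j$ points.
By Lemma \ref{l:runs}, we obtain a piece of an orbit of $f$ with at least $cR^2$ distinct points.
A small perturbation makes its initial point regular.
\end{proof}

\section{Further perspectives}\label{s:sum}
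Theorem \ref{t:conn} applies to the actual outer billiard, that is, to $\om=0$.
To show that a bounded set contains points with arbitrarily distant iterates,
 it is therefore enough to exclude $i$-connections, for a single $i$, on the orbits crossing some distant level.
Lemma \ref{l:long} shows that such connections are long.
Excluding them altogether for a typical polygon would be a step towards the existence of unbounded orbits.
Some other problems remain open.
\begin{itemize}
\item Show that alternative (i) of Theorem \ref{t:nonper} always holds.
\item Decide whether an exceptional table can be locally periodic.
All invariants of Theorem \ref{t:comp} vanish for such tables.
Examples are the non-lattice polygons $\Pi$ for which $2(\Pi-\Pi)$ has the vertices
 $\pm(2,0)$, $\pm(1,2)$, $\pm(0,2)$, $\pm(-2,1)$.
\item Find the slowest possible growth in $R$ of the maximal drift over $\{\|z\|\le R\}$
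 for tables that are not quasi-rational. The proof of Theorem \ref{t:drift} gives no rate.
\end{itemize}

\end{document}
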